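\documentclass[10pt,a4paper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\pd}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Reg}{\mathsf{W}^{\kk}_{n+1}}
\newcommand{\Sub}{\overline{\mathsf{W}}{}^{\kk}_{n+1}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Cb}{\overline{\mathsf{C}}}
\newcommand{\Qst}{Q_{\mathrm{st}}}
\newcommand{\Dst}{D_{\mathrm{st}}}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
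\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mthm}{Main Result}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}

\title{Subregular inverse reduction from the BRST complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehily proved that the subregular W-algebra of $\mathfrak{sl}_{n+1}$ embeds into the regular W-algebra tensored with the half-lattice vertex algebra $\Pi$, and that at generic level the image is the kernel of one screening operator. We give a short proof directly from the BRST definition. One constant in the regular Drinfeld--Sokolov constraints is replaced by a field $\beta$. If $\beta$ belongs to a $\beta\gamma$ system, the cohomology is the subregular W-algebra. If $\beta$ is then inverted, it is the regular W-algebra tensored with $\Pi$. The proof needs no screening description and no generators of either W-algebra. It treats all levels at once, and shows that the description of the image holds at every level.
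\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Quantum hamiltonian reduction attaches a vertex algebra to each nilpotent orbit of $\mathfrak{sl}_{n+1}$ and each level $\kk\in\CC$ \cite{KRW,KW}. The two largest orbits give the \emph{regular} W-algebra $\Reg$ and the \emph{subregular} W-algebra $\Sub$. \emph{Inverse quantum hamiltonian reduction} realises the second inside $\Reg\otimes\Pi$, where $\Pi$ is the half-lattice vertex algebra. It was found for $n=1$ by Semikhatov \cite{Sem} and Adamovi\'c \cite{Ada}, for $n=2$ by Adamovi\'c, Kawasetsu and Ridout \cite{AKR}, and at the critical level by Genra and Kuwabara \cite{GK}. The general case is the main theorem of Fehily \cite[Thm.~3.3 and Sec.~3.2]{Feh}, who applied it to relaxed modules and simple quotients.

Fehily's proof starts from two theorems that describe $\Reg$ and $\Sub$, at generic level, as joint kernels of screening operators; see \cite[Ch.~15]{FBZ} and \cite{Gen,CGN}. After bosonisation, a change of variables matches the two sets of operators. This last step is short, and most of the difficulty lies in the two theorems. To reach special levels, the proof then passes to a second free-field realisation, using Feigin--Frenkel duality, and decomposes the strong generators found in \cite{GK}. The generalisations in \cite{FehHook,FFFN,FKN} also compare screening operators. Butson and Nair \cite{BN} instead treat inverse reduction as a localisation. This covers all orbits in type $A$ at generic level, using geometric charts on equivariant Slodowy slices and a deformation theory for vertex algebras.

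\subsection{Results}

We prove Fehily's theorem from the definition of the two W-algebras, with no hypothesis on the level.

\begin{mthm}[Theorem \ref{thm:main}]
For all $n\geqslant1$ and $\kk\in\CC$, there is an embedding of vertex algebras $\Sub\hookrightarrow\Reg\otimes\Pi$ whose image is
\begin{equation}
\ker\int\ee^{a-\wh\omega_1}(z)\,dz .
\end{equation}
Here $a\in\Pi$ is given by \eqref{eq:ab}, $\wh\omega_1$ is the Heisenberg field of the first fundamental weight, and the screening operator acts on $\Reg$ through the Miura map.
\end{mthm}

\noindent In \cite{Feh}, the description of the image is obtained for generic $\kk$.

The idea is as follows. Regular reduction imposes the constraint $e_{\alpha_1}(z)+1=0$, among others. We impose $e_{\alpha_1}(z)+\beta(z)=0$ instead, where $\beta$ lies in an auxiliary vertex algebra $\sA$, and call the result $\sZ(\sA)$. Bosonisation embeds the $\beta\gamma$ system $\sB$ into $\Pi$, where $\beta$ is invertible. The inverse reduction is then
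\begin{equation}\label{eq:idea}
\Sub\simeq\sZ(\sB)\subset\sZ(\Pi)\simeq\Reg\otimes\Pi .
\end{equation}
Each isomorphism comes from one gauge transformation of the BRST complex. The first uses $\gamma$ to absorb $e_{\alpha_1}$ into $\beta$, and the second rescales $\beta$ to $1$. The image is read off from the injectivity of the Miura map with coefficients in $\Pi/\sB$.

The only inputs are the Poincar\'e--Birkhoff--Witt (PBW) and K\"unneth theorems and the standard operator product identities recalled in Section~\ref{sec:setup}. We do not use the two screening theorems, Feigin--Frenkel duality, the generators of \cite{GK} or any deformation in $\kk$.

Several of the ideas have earlier sources. Splitting off the $\alpha_1$ constraint is the starting point of reduction by stages \cite{MR,GJ}. Automorphisms that decouple a tensor factor from a BRST differential appear in \cite{ACF}, and the viewpoint of localisation is that of \cite{BN}. Our second gauge transformation lifts Fehily's change of variables from the free fields to the whole complex. Lemmas~\ref{lem:small} and~\ref{lem:miura} adapt standard arguments \cite{dBT,KW,Ara} to complexes with coefficients.

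\subsection{Outline}

Section~\ref{sec:setup} fixes notation for the BRST complexes and recalls bosonisation. Section~\ref{sec:coeff} defines $\sZ(\sA)$, Section~\ref{sec:gauge} proves the two isomorphisms in \eqref{eq:idea}, and Section~\ref{sec:emb} deduces the theorem. Section~\ref{sec:explicit}, which is not needed for the proof, uses the theorem to exhibit explicit fields in the image.

\section{W-algebras, ghosts and the half-lattice}\label{sec:setup}

Fix $n\geqslant1$ and $\kk\in\CC$, and put $\kappa=\kk+n+1$. We write $A(z)=\sum_m A_{(m)}z^{-m-1}$, call the $A_{(m)}$ with $m<0$ creation modes, and usually omit tensor product signs.

\subsection{Regular and subregular W-algebras}

Let $\mathfrak g=\mathfrak{sl}_{n+1}=\mathfrak n\oplus\mathfrak b_-$, where $\mathfrak n$ is strictly upper triangular and $\mathfrak b_-$ is lower triangular, and write $x=x_++x_-$ accordingly. The trace form $(\cdot|\cdot)$ identifies the diagonal subalgebra $\mathfrak h$ with its dual. The letter $\alpha$ always denotes a positive root $\varepsilon_i-\varepsilon_j$, which we abbreviate to $ij$ in indices. The root vectors $e_\alpha=e_{ij}$ and $e_{-\alpha}=e_{ji}$ are matrix units, so $[e_\alpha,e_{-\alpha}]=\alpha$. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, and $\omega_1=\varepsilon_1$ satisfies $(\omega_1|\omega_1)=\frac{n}{n+1}$.

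Let $\sC$ be the tensor product of the universal affine vertex algebra $\mathsf V^\kk(\mathfrak g)$ with one pair of fermionic ghosts for each $\alpha$. These satisfy $\vp_\alpha(z)\vp^\alpha(w)\sim(z-w)^{-1}$, and $\vp_\alpha$ and $\vp^\alpha$ have ghost numbers $-1$ and $1$. Put
\begin{equation}
\Qst=\sum_{i<j}e_{ij}\vp^{ij}-\sum_{i<j<l}\vp_{il}\vp^{ij}\vp^{jl},\qquad
Q=\Qst+\sum_{i=1}^n\vp^{\alpha_i}.
\end{equation}
Let $\Cb\subset\sC$ be the subalgebra obtained by omitting the pair $\vp_{12},\vp^{12}$. The ghost $\vp_{12}$ does not occur in $Q$, so collecting the terms with $\vp^{12}$ gives
\begin{equation}\label{eq:split}
Q=\Qb+(E+\vac)\vp^{12},\qquad E=e_{12}+\sum_{l\geqslant3}\vp_{1l}\vp^{2l},\qquad \Qb,E\in\Cb .
\end{equation}
The element $Q$ is the BRST current of \cite{KRW} for the regular nilpotent. Likewise, $\Qb$ is the BRST current for the subregular nilpotent $e_{-\alpha_2}+\dots+e_{-\alpha_n}$, with the good grading in which $\alpha_1$ has degree $0$ and the other simple roots have degree $1$. Each current has regular operator product expansion with itself \cite[Thm.~2.1]{KRW}.

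\begin{definition}
The regular and subregular W-algebras are $\Reg=H^0(\sC,Q_{(0)})$ and $\Sub=H^0(\Cb,\Qb_{(0)})$.
\end{definition}

\noindent We also have
\begin{equation}\label{eq:E}
E(z)E(w)\sim0\sim E(z)\Qb(w).
\end{equation}
Indeed, the first product has no contractions and the second has no double contractions. Among the generators occurring in $\Qb$, the derivation $E_{(0)}$ moves only $e_{2l}\mapsto e_{1l}$, $\vp_{2l}\mapsto\vp_{1l}$ and $\vp^{1l}\mapsto-\vp^{2l}$, for $l\geqslant3$. These enter $\Qb$ through the combinations $e_{1l}\vp^{1l}+e_{2l}\vp^{2l}$ and $\vp_{1l}\vp^{1j}+\vp_{2l}\vp^{2j}$, which $E_{(0)}$ kills.

\subsection{Dressed currents}

Extend $e_\alpha\mapsto\vp_\alpha$ to a linear map $y\mapsto\vp_y$ on $\mathfrak n$. For $x\in\mathfrak g$, the dressed current is
\begin{equation}
\wh x=x+\sum_\alpha\no{\vp_{[x,e_\alpha]_+}\vp^\alpha}.
\end{equation}
Let $\sC_+$ be the subalgebra generated by the $\wh e_\alpha$ and $\vp_\alpha$. Let $\sC_-$ be the subalgebra generated by the $\vp^\alpha$ and the $\wh x$, with $x$ running over the $e_{-\alpha}$ and a basis of $\mathfrak h$. Put $\Dst=(\Qst)_{(0)}$. We use the following standard consequences of Wick's theorem and the PBW theorem; see \cite[Secs.~2 and~4]{KW} or \cite[Sec.~15.2]{FBZ}.
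\begin{enumerate}
\item[(a)] If $x$ and $y$ both lie in $\mathfrak n$, or both in $\mathfrak b_-$, then
\[
\wh x(z)\wh y(w)\sim\frac{\kappa\,(x|y)}{(z-w)^2}+\frac{\wh{[x,y]}(w)}{z-w}.
\]
Moreover, $\wh x(z)\vp_y(w)\sim\vp_{[x,y]}(w)/(z-w)$ for $x,y\in\mathfrak n$, and the singular part of $\wh x(z)\vp^\alpha(w)$ is linear in the ghosts with upper indices.
\item[(b)] The vectors $u_+u_-\vac$, where $u_\pm$ is an ordered monomial in the creation modes of the generators of $\sC_\pm$, form a basis of $\sC$.
\item[(c)] We have $\Dst\vp_\alpha=\wh e_\alpha$ and $\Dst\sC_-\subset\sC_-$. For $x\in\mathfrak b_-$, there are scalars $\lambda_\alpha(x)$ such that
\begin{equation}\label{eq:Dst}
\Dst\wh x=\sum_\alpha\Bigl(\no{\vp^\alpha\,\wh{[e_\alpha,x]_-}}+\lambda_\alpha(x)\,\pd\vp^\alpha\Bigr).
\end{equation}
\end{enumerate}

The algebra $\sC$ is graded by the root lattice, with $\vp_\alpha$ and $\vp^\alpha$ of weights $\alpha$ and $-\alpha$. The \emph{depth} of a weight vector is minus the height of its weight. The subalgebra $\sC_-^0\subset\sC_-$ of ghost number zero is generated by the $\wh x$ with $x\in\mathfrak b_-$, so its depths are nonnegative. Its depth zero part is the Heisenberg vertex algebra $\sH$ generated by the $\wh h$ with $h\in\mathfrak h$. Projection onto depth zero is therefore a homomorphism
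\begin{equation}
\mu\colon\sC_-^0\longrightarrow\sH ,
\end{equation}
called the \emph{Miura map}. We also write $\mu$ for $\mu\otimes\mathrm{id}$. Our $\wh\alpha_i$, $\wh\varepsilon_i$ and $\wh\omega_1$ are the fields written without hats in \cite{Feh}.

\subsection{The half-lattice vertex algebra}

The half-lattice vertex algebra $\Pi$ is generated by $c$, $d$ and $\ee^{mc}$, $m\in\ZZ$. The singular operator product expansions are
\begin{equation}
c(z)d(w)\sim\frac{2}{(z-w)^2},\qquad d(z)\ee^{mc}(w)\sim\frac{2m\,\ee^{mc}(w)}{z-w},
\end{equation}
and we have
\begin{equation}\label{eq:Pirel}
\ee^{0}=\vac,\qquad\no{\ee^{mc}\ee^{m'c}}=\ee^{(m+m')c},\qquad\pd\ee^{mc}=m\,\no{c\,\ee^{mc}}.
\end{equation}
A basis is given by the monomials in the creation modes of $c$ and $d$ applied to the $\ee^{mc}$. The relations above reduce any vector to this form, so they present $\Pi$. As in \cite{Feh}, put
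\begin{equation}\label{eq:ab}
a=\tfrac12(d-\ell c),\qquad b=\tfrac12(d+\ell c),\qquad\text{where }\ \ell=\frac{n\kappa}{n+1}-1 .
\end{equation}

Let $u$ be a linear combination of $c$, $d$ and the $\wh h$ such that $u_{(0)}$ has integer eigenvalues on $\sH\otimes\Pi$. The screening operator $\int\ee^u(z)\,dz$ is the residue of
\begin{equation}
\ee^u(z)=\ee^u\,z^{u_{(0)}}\exp\Bigl(\sum_{r>0}\frac{u_{(-r)}}{r}z^{r}\Bigr)\exp\Bigl(-\sum_{r>0}\frac{u_{(r)}}{r}z^{-r}\Bigr).
\end{equation}
The first factor is a linear isomorphism from $\sH\otimes\Pi$ to the module with momentum shifted by $u$. The other factors involve only the modes of $u$. Hence, if an automorphism $\theta$ of $\sH\otimes\Pi$ sends $u$ to another such combination, then
\begin{equation}\label{eq:transport}
\theta\Bigl(\ker\int\ee^u(z)\,dz\Bigr)=\ker\int\ee^{\theta(u)}(z)\,dz .
\end{equation}

The fields $\beta=\ee^c$ and $\gamma=\frac12\no{(c+d)\ee^{-c}}$ satisfy $\beta(z)\gamma(w)\sim-(z-w)^{-1}$ and $\beta(z)\beta(w)\sim0\sim\gamma(z)\gamma(w)$. Since the $\beta\gamma$ system $\sB$ is simple, they generate a copy of it in $\Pi$. Note that $\no{\beta\gamma}=\frac12(d-c)$. This is the bosonisation of Friedan, Martinec and Shenker \cite{FMS}. The following description of its image is classical, and we include a proof for completeness.

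\begin{lemma}\label{lem:FMS}
The kernel of $S=\int\ee^{(c+d)/2}(z)\,dz$ on $\Pi$ is $\sB$.
\end{lemma}

\begin{proof}
The screening field has no simple pole with $\beta$ or $\gamma$, so $S$ commutes with their modes up to sign. Also $S\vac=0$ and $S\ee^{-c}\neq0$. Thus $\ker S$ is a proper $\sB$-submodule containing $\sB$, and it suffices to show that $\Pi/\sB$ is irreducible.

We have $\beta_{(-1)}\ee^{mc}=\ee^{(m+1)c}$ and $\gamma_{(0)}\ee^{mc}=m\,\ee^{(m-1)c}$, so the submodule generated by $\ee^{-c}$ contains every $\ee^{mc}$. The creation modes of $\beta$ then produce $\CC[\beta^{\pm1},\pd\beta,\pd^2\beta,\dots]$, which is the subalgebra generated by $c$ and $\ee^{\pm c}$. Those of $\no{\beta\gamma}$ produce the rest of $\Pi$. So $\Pi/\sB$ is generated by the class of $\ee^{-c}$. This class is killed by $\beta_{(m)}$ for $m\geqslant-1$ and by $\gamma_{(m)}$ for $m\geqslant1$. It therefore generates a Fock module for the Weyl algebra of modes, which is irreducible.
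\end{proof}

\section{Inverse quantum hamiltonian reduction}

\subsection{Reduction with coefficients}\label{sec:coeff}

Let $\sA$ be one of the vertex algebras $\CC$, $\sB$ and $\Pi$, where we set $\beta=\vac$ in the first case. Define
\begin{equation}
Q_\sA=\Qb+(E+\beta)\vp^{12}=\Qst+\sum_\alpha\chi_\alpha\vp^\alpha\ \in\ \sC\otimes\sA .
\end{equation}
Here $\chi_{\alpha_1}=\beta$, $\chi_{\alpha_i}=\vac$ for $i\geqslant2$, and $\chi_\alpha=0$ if $\alpha$ is not simple. By \eqref{eq:E}, $Q_\sA(z)Q_\sA(w)\sim0$, so $D=(Q_\sA)_{(0)}$ is a differential. It preserves $\sC_-\otimes\sA$ by (c). Put
\begin{equation}
\sZ(\sA)=\{v\in\sC_-^0\otimes\sA : Dv=0\}.
\end{equation}
This is a vertex algebra, and $\sZ(\sB)\subset\sZ(\Pi)$. The differential descends to $\sC\otimes(\Pi/\sB)$, and we define the vector space $\sZ(\Pi/\sB)$ by the same formula.

\begin{lemma}\label{lem:small}
The natural homomorphism $\sZ(\sA)\to H^0(\sC\otimes\sA,D)$ is an isomorphism.
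\end{lemma}

\begin{proof}
We have $D\vp_\alpha=\wh e_\alpha+\chi_\alpha$. The fields $\chi_\alpha$ commute with $\sC$ and with one another, and they vanish when $e_\alpha\in[\mathfrak n,\mathfrak n]$. By (a), the creation modes of the $\vp_\alpha$ and $D\vp_\alpha$ therefore span a Lie superalgebra $\mathfrak a$. It is acyclic for the differential $[D,-]$. Symmetrisation identifies the complexes $\mathsf U(\mathfrak a)$ and $\operatorname{Sym}(\mathfrak a)$, so $\mathsf U(\mathfrak a)$ has cohomology $\CC$. The action map
\[
\mathsf U(\mathfrak a)\otimes(\sC_-\otimes\sA)\longrightarrow\sC\otimes\sA
\]
is a map of complexes. It is bijective by (b), because it is unitriangular with respect to the number of modes of the $\wh e_\alpha$. By the K\"unneth theorem, the inclusion of $\sC_-\otimes\sA$ is an isomorphism on cohomology. Finally, $\sC_-$ has no vectors of negative ghost number.
\end{proof}

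\noindent Since $Q_\CC=Q$, we may identify $\Reg$ with $\sZ(\CC)$. The restriction of $\mu$ to $\sZ(\CC)$ is the usual Miura map of $\Reg$.

\begin{lemma}\label{lem:miura}
For $M=\CC$, $\sB$, $\Pi$ or $\Pi/\sB$, the map $\mu\colon\sZ(M)\to\sH\otimes M$ is injective.
\end{lemma}

\begin{proof}
The operator $\Dst$ preserves depth and acts only on the factor $\sC$, while $D-\Dst$ raises depth by one. So the component of least depth of a nonzero element of $\sZ(M)$ is killed by $\Dst$. It therefore suffices to show that $\Dst v\neq0$ for every nonzero $v\in\sC_-^0$ of positive depth.

Filter $\sC_-$ by the number of dressed currents in a monomial. By (a) and (b), the associated graded space is the free supercommutative algebra on the $\wh x_{(-r)}$ and $\vp^\alpha_{(-r)}$, $r\geqslant1$. By \eqref{eq:Dst}, $\Dst$ acts on polynomials in the $\wh x_{(-r)}$ as the derivation
\[
\wh x_{(-r)}\longmapsto\sum_\alpha\sum_{s=1}^{r}\vp^\alpha_{(-s)}\bigl(\wh{[e_\alpha,x]_-}\bigr)_{(s-r-1)} .
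\]
The leading term $p$ of $v$ has positive depth, so it involves some variable $y=(\wh e_{-\alpha})_{(-r)}$. Choose $y$ with $\alpha$ of maximal height, and then with $r$ maximal. Then $[e_\alpha,x]_-=0$ for every basis vector $x\neq e_{-\alpha}$ that occurs in $p$. The coefficient of $\vp^\alpha_{(-r)}$ in the image of $p$ is thus $\wh\alpha_{(-1)}\,\pd p/\pd y$, which is nonzero.
\end{proof}

\subsection{Two gauge transformations}\label{sec:gauge}

The first transformation absorbs $E$ into $\beta$.

\begin{proposition}\label{prop:B}
There is an isomorphism of vertex algebras $\Sub\simeq\sZ(\sB)$.
\end{proposition}

\begin{proof}
Consider the derivation $N=(\gamma E)_{(0)}$ of $\sC\otimes\sB$. Give conformal dimension $1$ to $\beta$ and the affine currents, $\frac12$ to the fermions and $0$ to $\gamma$. Only finitely many root lattice weights occur in each dimension. Since $N$ preserves dimension and adds $\alpha_1$ to the weight, it is locally nilpotent. Hence $\exp N$ is an automorphism.

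We have $N\beta=E$ and $N\vp^{12}=0$, while $NE=N\Qb=0$ by \eqref{eq:E}. Therefore
\begin{equation}
(\exp N)\bigl(\Qb+\beta\vp^{12}\bigr)=Q_\sB .
\end{equation}
So $(\sC\otimes\sB,D)$ is isomorphic to the tensor product of $(\Cb,\Qb_{(0)})$ with the algebra generated by $\beta,\gamma,\vp_{12},\vp^{12}$, the latter having differential $(\beta\vp^{12})_{(0)}$. This second factor is the free supercommutative algebra on the creation modes, and its differential is given by $\vp_{12}\mapsto\beta$ and $\gamma\mapsto-\vp^{12}$. It is a Koszul complex with cohomology $\CC\vac$. Now apply the K\"unneth theorem and Lemma~\ref{lem:small}.
\end{proof}

The second transformation rescales $\beta$ to $\vac$. Let $X$ run over the generators $e_{\pm\alpha}$, $\vp_\alpha$ and $\vp^\alpha$, and let $|X|\in\{0,\pm1\}$ be the pairing of $\omega_1$ with the weight of $X$.

\begin{proposition}\label{prop:Pi}
There is an automorphism $\theta$ of $\sC\otimes\Pi$ that fixes $c$ and the $\ee^{mc}$ and satisfies
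\begin{equation}\label{eq:theta}
\theta(X)=X\ee^{-|X|c},\qquad
\theta(h)=h-\kk(\omega_1|h)c\quad(h\in\mathfrak h),\qquad
\theta(d)=d+2\wh\omega_1-\frac{n\kappa}{n+1}c .
\end{equation}
It restricts to automorphisms of $\sC_-^0\otimes\Pi$ and $\sH\otimes\Pi$ with $\mu\theta=\theta\mu$, and $\theta(\Reg\otimes\Pi)=\sZ(\Pi)$.
\end{proposition}

\begin{proof}
The algebra $\sC$ is freely generated and the relations \eqref{eq:Pirel} involve only fixed generators. So $\theta$ defines an endomorphism once we check the operator product expansions. The fields $c$ and $\ee^{mc}$ commute, and
\begin{equation}\label{eq:taylor}
\ee^{-mc}(z)\ee^{mc}(w)=1-m(z-w)c(w)+O\bigl((z-w)^2\bigr).
\end{equation}
The linear term matters only against the double pole in $e_\alpha(z)e_{-\alpha}(w)$. There it changes the residue from $\alpha$ to $\alpha-\kk(\omega_1|\alpha)c=\theta(\alpha)$. Hence $\theta$ preserves the expansions of $\sC$.

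Next, the only possible poles of $\theta(d)$ with $\theta(X)$, $\theta(h)$ and $\theta(d)$ have respective coefficients
\[
\bigl(-2|X|+2|X|\bigr)\theta(X),\qquad
-2\kk(\omega_1|h)+2\kk(\omega_1|h),\qquad
4\kappa(\omega_1|\omega_1)-\frac{4n\kappa}{n+1}.
\]
All three vanish. The expansions of $\theta(d)$ with $c$ and $\ee^{mc}$ are those of $d$. Thus $\theta$ is an endomorphism.

By \eqref{eq:taylor}, $\theta(\no{\vp_\alpha\vp^\alpha})=\no{\vp_\alpha\vp^\alpha}-(\omega_1|\alpha)c$. As $\sum_\alpha(\omega_1|\alpha)\alpha=(n+1)\omega_1$, this gives
\begin{equation}\label{eq:thetah}
\theta(\wh h)=\wh h-\kappa(\omega_1|h)c .
\end{equation}
The same construction works with $-\omega_1$ in place of $\omega_1$. By \eqref{eq:theta} and \eqref{eq:thetah}, the resulting endomorphism is inverse to $\theta$.

On a product of generators $X$ with no mutual contractions, $\theta$ acts by multiplying by the product of the corresponding exponentials. Every term of $\wh e_{-\alpha}$ and of $Q$ is such a product. Hence
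\[
\theta(\wh e_{-\alpha})=\wh e_{-\alpha}\,\ee^{(\omega_1|\alpha)c},\qquad\theta(Q)=Q_\Pi ,
\]
the second because $\theta(\vp^{12})=\beta\vp^{12}$ and all other terms of $Q$ are fixed. So $\theta$ preserves $\sC_-^0\otimes\Pi$, as does $\theta^{-1}$. It also preserves depth, so it preserves $\sH\otimes\Pi$ and commutes with $\mu$. Finally, it carries $\sZ(\CC)\otimes\Pi$, the kernel of $Q_{(0)}$ on $\sC_-^0\otimes\Pi$, onto the kernel $\sZ(\Pi)$ of $(Q_\Pi)_{(0)}$.
\end{proof}

\noindent The restriction of $\theta$ to $\sH\otimes\Pi$ is the change of variables in \cite[Sec.~3.1]{Feh}. From \eqref{eq:ab}, \eqref{eq:theta} and \eqref{eq:thetah} we obtain
\begin{equation}\label{eq:momentum}
\theta(a-\wh\omega_1)=\tfrac12d+\tfrac12\Bigl(\frac{n\kappa}{n+1}-\ell\Bigr)c=\tfrac12(c+d).
\end{equation}

\subsection{The embedding}\label{sec:emb}

\begin{theorem}\label{thm:main}
For every $\kk\in\CC$, there is an embedding of vertex algebras $\iota\colon\Sub\hookrightarrow\Reg\otimes\Pi$. If $\Reg$ is regarded as a subalgebra of $\sH$ through the Miura map, then the image of $\iota$ is the kernel of $\int\ee^{a-\wh\omega_1}(z)\,dz$ on $\Reg\otimes\Pi$.
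\end{theorem}

\begin{proof}
By Propositions~\ref{prop:B} and~\ref{prop:Pi}, we have the embedding
\[
\iota\colon\Sub\simeq\sZ(\sB)\subset\sZ(\Pi)\xrightarrow{\ \theta^{-1}\ }\Reg\otimes\Pi .
\]
Let $v\in\Reg\otimes\Pi$. Then $v\in\im\iota$ if and only if $\theta(v)$ maps to zero in $\sZ(\Pi/\sB)$. By Lemma~\ref{lem:miura}, this may be tested after applying $\mu$. Since $\mu\theta=\theta\mu$, we conclude that
\begin{equation}\label{eq:criterion}
v\in\im\iota\quad\Longleftrightarrow\quad\theta(\mu(v))\in\sH\otimes\sB .
\end{equation}
By Lemma~\ref{lem:FMS}, the right-hand side says that $\int\ee^{(c+d)/2}(z)\,dz$ kills $\theta(\mu(v))$. By \eqref{eq:transport} and \eqref{eq:momentum}, this holds if and only if $\int\ee^{a-\wh\omega_1}(z)\,dz$ kills $\mu(v)$.
\end{proof}

\subsection{Explicit expressions}\label{sec:explicit}

We finish by locating in $\im\iota$ the fields called $G^\pm$, $J$ and $L$ in \cite{Feh}. Put $\nu=\kk+n$. Regard $\sH$ as the polynomial algebra in its creation modes, with derivation $\pd$, and define $W_j\in\sH$ by the identity of differential operators
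\begin{equation}\label{eq:miura}
(\nu\pd-\wh\varepsilon_{n+1})\cdots(\nu\pd-\wh\varepsilon_1)=-\sum_{j=0}^{n+1}W_j\,(\nu\pd)^{n+1-j}.
\end{equation}
At every level, $W_2,\dots,W_{n+1}$ generate $\mu(\Reg)$. This is the Fateev--Lukyanov realisation; see \cite[Sec.~2]{AM}, which uses the formally adjoint operator. So $\mu(\Reg)$ is the realisation of $\Reg$ on which the screening operator of \cite{Feh} acts, and we now suppress $\mu$.

For $\kappa\neq0$, the conformal vectors chosen in \cite{Feh} are $T=W_2/\kappa$ and $t=\frac12\no{cd}-\frac{n+1}{2}\pd a+\frac{n-1}{2}\pd b$. Let $R$ be the operator $\nu\pd+b_{(-1)}+\frac{\kappa}{n+1}c_{(-1)}$ on $\Pi$.

\begin{corollary}
The image of $\iota$ contains
\begin{equation}
G^+=\ee^c,\qquad J=b,\qquad G^-=\sum_{j=0}^{n+1}W_j\otimes R^{\,n+1-j}\ee^{-c}.
\end{equation}
If $\kappa\neq0$, it also contains the conformal vector $L=T+t$.
\end{corollary}

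\begin{proof}
We have $\theta(\ee^c)=\beta$ and $\theta(b)=\no{\beta\gamma}+\wh\omega_1$, so \eqref{eq:criterion} applies to $G^+$ and $J$. On $\sH\otimes\Pi$, put
\[
\rho_i=\nu\pd+\Bigl(b+\frac{\kappa}{n+1}c-\wh\varepsilon_i\Bigr)_{(-1)} .
\]
Replacing $\nu\pd$ by $\nu\pd\otimes1+1\otimes R$ in \eqref{eq:miura} shows that $G^-=-\rho_{n+1}\cdots\rho_1\ee^{-c}$, which is the factorised form used in \cite{GK,Feh}. Now $\rho_1\ee^{-c}=(a-\wh\omega_1)_{(-1)}\ee^{-c}$, and $\theta$ sends this to $\gamma$. For $i\geqslant2$, the operator
\[
\theta\rho_i\theta^{-1}=\nu\pd+\bigl(\no{\beta\gamma}+\wh\varepsilon_1-\wh\varepsilon_i\bigr)_{(-1)}
\]
preserves $\sH\otimes\sB$. So \eqref{eq:criterion} applies to $G^-$ as well. Finally, the screening field is primary for $T+t$, of conformal dimension
\[
\frac{n\kappa}{2(n+1)}+\frac{n\nu}{2}-\frac{(n+2)\ell}{2}=1 ,
\]
so its residue kills $T+t$.
\end{proof}

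\begin{example}[$n=1$]
Here $\overline{\mathsf W}{}^\kk_2=\mathsf V^\kk(\mathfrak{sl}_2)$. Write $h=\alpha_1$ and $f=e_{21}$. The algebra $\sZ(\sB)$ contains the three currents
\[
\beta,\qquad\wh h+2\no{\beta\gamma},\qquad-f-\gamma\wh h-\no{\beta\gamma\gamma}-\kk\,\pd\gamma .
\]
Applying $\mu$ deletes $f$ and leaves the Wakimoto realisation. Applying $\theta^{-1}$ instead gives
\[
\ee^c,\qquad2b,\qquad W_2\otimes\ee^{-c}-\bigl(a_{(-1)}^2+(\kk+1)a_{(-2)}\bigr)\ee^{-c},
\]
which is the realisation of \cite{Sem,Ada}.
\end{example}

\end{document}
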